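\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Finite determination of embeddability of locally finite
metric spaces has a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} This note gives a short proof of two
theorems of Ostrovskii about a locally finite metric space $A$ and
a Banach space $X$:
\begin{itemize}
\item If all finite subsets of $A$ embed into $X$ with distortion
at most $C$, then $A$ has a bilipschitz embedding into $X$. Its
distortion can be made at most $3C+\ep$.

\item If all finite subsets of $A$ embed coarsely into $X$ with
common control functions, then $A$ embeds coarsely into $X$.
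\end{itemize}

The bound $3C+\ep$ is that of Catrina and Ostrovskii (2023), whose
argument we simplify. The proof of the first statement uses only
the triangle inequality, the pigeonhole principle and the
inequality $\ln(1+x)\le x$, and it involves no division into cases.
The second statement follows from the first by a diagonal argument.

\section{Introduction}

We begin by fixing the terminology.

\begin{definition}
A metric space $(A,d)$ is {\it locally finite} if its balls of
finite radius are finite sets.\smallskip

A map $f$ from $A$ to a Banach space $X$ is a {\it $C$-bilipschitz
embedding} if, for some $r>0$,
\[\forall a,b\in A\quad r\,d(a,b)\le\|f(a)-f(b)\|\le rC\,d(a,b).\]
The least such $C\ge1$ is the {\it distortion} of $f$.\smallskip

Let $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ be non-decreasing, with
$\rho_1(t)\to\infty$ as $t\to\infty$. We call $f$ a {\it
$(\rho_1,\rho_2)$-coarse embedding} if
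\[\forall a,b\in A\quad
\rho_1(d(a,b))\le\|f(a)-f(b)\|\le\rho_2(d(a,b)).\]

A family of maps is {\it uniformly bilipschitz} if one constant $C$
serves for all of its members, and {\it uniformly coarse} if one
pair $(\rho_1,\rho_2)$ does.
\end{definition}

We prove the two main theorems of Ostrovskii \cite{Ost12}, with the
constant found by Catrina and Ostrovskii \cite{CO23}.

\begin{theorem}\label{T:bilip}
Suppose that every finite subset of a locally finite metric space
$A$ has a $C$-bilipschitz embedding into a Banach space $X$. Then,
for each $K>3C$, there is a $K$-bilipschitz embedding of $A$ into
$X$.
\end{theorem}

\begin{theorem}\label{T:coarse}
Suppose that every finite subset of a locally finite metric space
$A$ has a $(\rho_1,\rho_2)$-coarse embedding into a Banach space
$X$. Then, for each $K>3$, there is a $(\rho_1,K\rho_2)$-coarse
embedding of $A$ into $X$.
\end{theorem}

\begin{remark}
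In \cite{Ost12} a locally finite space is also required to have its
nonzero distances bounded away from $0$. We do not need this. The
dimension of $X$, finite or infinite, plays no role either.
\end{remark}

The idea is to embed larger and larger balls, and to slide along a
straight segment from each embedding to the next as the point moves
away from the center. Two things can go wrong. Distances can
collapse along a segment, as they do between $f$ and $-f$; we
prevent this by passing to a subsequence. Also, different points
are mapped by different embeddings; we make the resulting error
small by sliding slowly.\medskip

Three ideas come from earlier work: (a) gluing embeddings of balls
by convex combinations \cite{Bau07,BL08}; (b) changing the weights
at logarithmic speed \cite{OO19,CO23}; (c) obtaining a lower bound
by comparing three two-term combinations \cite{CO23}. No result of
these papers is used. Section~\ref{S:previous} explains what has
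been changed and what has become unnecessary.

\section{Proof in the bilipschitz case}

\begin{proof}[Proof of Theorem \ref{T:bilip}]
Fix $0<\ep<1/(6C)$ and a point $O\in A$. Put
\[|a|=d(O,a),\qquad s(a)=\ep\ln(1+|a|).\]
For $n=0,1,2,\dots$ the set $A_n=\{a\in A:\ s(a)<n+1\}$ is finite.
After rescaling and translating, the hypothesis gives maps
$f_n:A_n\to X$ with $f_n(O)=0$ and
\begin{equation}\label{E:fn}
\forall a,b\in A_n\quad d(a,b)\le\|f_n(a)-f_n(b)\|\le C\,d(a,b).
\end{equation}

For $k=0,1,2,\dots$ let $P_k$ be the finite set of pairs $p=(a,b)$
with $|b|\le|a|$ and $k\le s(a)<k+1$. For such a pair and integers
$n>m\ge k$, put
\[v_p(m,n)=(1-t)\bigl(f_m(a)-f_m(b)\bigr)+t\bigl(f_n(a)-f_n(b)\bigr),
\quad\text{where } t=s(a)-k.\]
By \eqref{E:fn}, $\|v_p(m,n)\|\le C\,d(a,b)$. We say that $(m,n)$
{\it collapses} $p$ if $\|v_p(m,n)\|<\frac13d(a,b)$.\medskip

\noindent{\bf Step 1: selection.} {\it There are integers $0\le
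n_0<n_1<\dots$ such that, for every $k$, $(n_k,n_{k+1})$ collapses
no element of $P_k$.}\smallskip

For $p=(a,b)\in P_k$ and $k\le l<m<n$ we have
\begin{equation}\label{E:identity}
v_p(l,m)+v_p(m,n)-v_p(l,n)=f_m(a)-f_m(b).
\end{equation}
The right-hand side has norm at least $d(a,b)$. Hence
\begin{equation}\label{E:triangle}
\text{if $(l,m)$ and $(l,n)$ collapse $p$, then $(m,n)$ does not.}
\end{equation}

Start with $M_{-1}=\{0,1,2,\dots\}$. Given $M_{k-1}$, choose an
infinite set $M_k\subset M_{k-1}\cap[k,\infty)$ that minimizes the
number of elements of $P_k$ collapsed by at least one $(m,n)$ with
$m,n\in M_k$.

Then, for each $l\in M_k$, there are only finitely many $m\in M_k$
such that $(l,m)$ collapses an element of $P_k$. Otherwise a single
$p\in P_k$ would be collapsed by $(l,m)$ for all $m$ in an infinite
set $M'\subset M_k$. By \eqref{E:triangle}, no two indices from
$M'$ would collapse $p$, so $M'$ would contradict the minimality of
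$M_k$.

It now suffices to take any $n_0\in M_0$ and, once $n_k\in M_k$ is
chosen, any sufficiently large $n_{k+1}\in M_{k+1}\subset M_k$.
\medskip

\noindent{\bf Step 2: gluing.} For an integer $k\ge0$ and $0\le
t<1$ define $h_{k+t}:A_k\to X$ by
\[h_{k+t}=(1-t)f_{n_k}+tf_{n_{k+1}}.\]
For a fixed $b\in A$, the path $\sigma\mapsto h_\sigma(b)$ is
defined for all $\sigma\ge s(b)$. It is continuous and piecewise
affine. Its velocities $f_{n_{k+1}}(b)-f_{n_k}(b)$ have norm at
most $2C|b|$ by \eqref{E:fn}, so the path is $2C|b|$-Lipschitz. The
required embedding is
\[F(a)=h_{s(a)}(a).\]

Indeed, let $a,b\in A$ with $|b|\le|a|$. Then $p=(a,b)$ belongs to
$P_k$ for $k=\lfloor s(a)\rfloor$, and
\begin{equation}\label{E:split}
F(a)-F(b)=v_p(n_k,n_{k+1})+\bigl(h_{s(a)}(b)-h_{s(b)}(b)\bigr).
\end{equation}
By Step 1, the norm of the first term lies between $\frac13d(a,b)$
and $C\,d(a,b)$. The norm of the second term is at most
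\[2C|b|\bigl(s(a)-s(b)\bigr)
=2C\ep\,|b|\ln\Bigl(1+\frac{|a|-|b|}{1+|b|}\Bigr)
\le2C\ep\bigl(|a|-|b|\bigr)\le2C\ep\,d(a,b).\]
Therefore
\[\bigl(\tfrac13-2C\ep\bigr)\,d(a,b)\le\|F(a)-F(b)\|
\le C(1+2\ep)\,d(a,b).\]
The distortion of $F$ is thus at most $3C(1+2\ep)/(1-6C\ep)$, which
is less than $K$ when $\ep$ is small.
\end{proof}

\section{Proof in the coarse case}

We apply Theorem \ref{T:bilip} to the limit of the distances
induced by the given embeddings. This standard compactness argument
takes the place of the ultraproduct in \cite{Ost12}.

\begin{proof}[Proof of Theorem \ref{T:coarse}]
Fix $O\in A$, and let $f_n$ be a $(\rho_1,\rho_2)$-coarse embedding
into $X$ of the ball with center $O$ and radius $n$. For given
$a,b\in A$, the numbers $\|f_n(a)-f_n(b)\|$ are defined for all
large $n$ and are bounded by $\rho_2(d(a,b))$. Since $A$ is
countable, a diagonal argument gives a subsequence along which
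\[D(a,b)=\lim_n\|f_n(a)-f_n(b)\|\]
exists for all $a,b\in A$. The function $D$ is a pseudometric, and
\begin{equation}\label{E:D}
\rho_1(d(a,b))\le D(a,b)\le\rho_2(d(a,b)).
\end{equation}

Choose one point in each class of the equivalence relation
$D(a,b)=0$. Let $N$ be the set of chosen points, and let $\pi:A\to
N$ send each point to the representative of its class. Then $(N,D)$
is a metric space and $D(\pi(a),\pi(b))=D(a,b)$. Since
$\rho_1(t)\to\infty$, \eqref{E:D} shows that every $D$-ball lies in
a $d$-ball. So $(N,D)$ is locally finite.

Take $1<C<K/3$. For distinct $a,b\in N$, the ratio
$\|f_n(a)-f_n(b)\|/D(a,b)$ tends to $1$ along our subsequence.
Hence each finite subset of $(N,D)$ is embedded by some $f_n$ with
distortion at most $C$. Theorem \ref{T:bilip} gives, after
rescaling, a map $F:N\to X$ such that
\[\forall a,b\in A\quad
D(a,b)\le\|F(\pi(a))-F(\pi(b))\|\le K\,D(a,b).\]
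By \eqref{E:D}, $F\circ\pi$ is a $(\rho_1,K\rho_2)$-coarse
embedding.
\end{proof}

\section{Relations with previous results}\label{S:previous}

Gluing by convex combinations was introduced by Baudier
\cite{Bau07} for the infinite binary tree. Baudier and Lancien
\cite{BL08} used it to embed every locally finite metric space into
every Banach space without cotype. The method is surveyed in
\cite{Bau22}.\medskip

The general theorem is due to Ostrovskii \cite{Ost12}. His proof
passes to an ultrapower of $X$, takes weak$^*$ limits, and selects
norming functionals. The estimates are divided into three cases
with subcases. They also need an additional coordinate recording
the distance to the base point, and hence a separate construction
for spaces not isomorphic to their hyperplanes.\medskip

The closest work, and the simplest earlier proof known to us, is
that of Catrina and Ostrovskii. Its central result is the
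following.

\begin{theorem}[\cite{CO23}]\label{T:CO}
If an infinite-dimensional Banach space $Y$ is finitely
representable in a Banach space $X$, then every locally finite
subset of $Y$ embeds into $X$ with distortion at most $3+\ep$, for
each $\ep>0$.
\end{theorem}

This is a special case of Theorem \ref{T:bilip}, because finite
subsets of $Y$ embed into $X$ with distortion arbitrarily close to
$1$. For the same reason, Theorem \ref{T:bilip} applies to locally
finite subsets of ultrapowers of $X$. That is the statement from
which \cite{Ost12} derives analogues for other classes of
embeddings.\medskip

We keep the plan of \cite{CO23}: select a subsequence, glue slowly,
and write a difference as a main term plus a small error. We also
keep its observation that only finitely many weights have to be
tested at each stage. The simplifications are these.

\begin{itemize}
\item In \cite{CO23} the maps being glued are linear almost
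isometries, so finite determination requires a further reduction to
Theorem \ref{T:CO}. Here the given embeddings are glued as they
are. Ultrapowers and finite representability are not needed.

\item In \cite{CO23} the lower bound is a limiting estimate. It is
obtained from the Brunel--Sucheston theorem on spreading models
\cite{BS74}, two weighted triangle inequalities, and a minimization
over an angle. Here the identity \eqref{E:identity}, whose
coefficients are $\pm1$ for every $t$, gives the constant $\frac13$
for each individual triple of indices. What remains is an easy case
of Ramsey's theorem \cite{Ram30}, proved in Step 1 by the
pigeonhole principle.

\item In \cite{CO23} the gluing uses trigonometric weights on a
sequence of annuli separated by wide regions of constant weight.
Pairs of points in a common shell and pairs at very different
distances from the origin are estimated separately, and four small
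parameters are involved. Here there is one polygonal path
$h_\sigma$ and one parameter $\ep$. The Lipschitz bound for
$\sigma\mapsto h_\sigma(b)$ holds across any number of segments, so
the single formula \eqref{E:split} handles all pairs of points.
\end{itemize}

\begin{thebibliography}{Ram30}

\bibitem[Bau07]{Bau07} F.~Baudier, Metrical characterization of
super-reflexivity and linear type of Banach spaces, {\it Arch.
Math.} {\bf 89} (2007), 419--429.

\bibitem[Bau22]{Bau22} F.~Baudier, Barycentric gluing and geometry
of stable metrics, arXiv:1409.7738.

\bibitem[BL08]{BL08} F.~Baudier, G.~Lancien, Embeddings of locally
finite metric spaces into Banach spaces, {\it Proc. Amer. Math.
Soc.} {\bf 136} (2008), 1029--1033.

\bibitem[BS74]{BS74} A.~Brunel, L.~Sucheston, On $B$-convex Banach
spaces, {\it Math. Systems Theory} {\bf 7} (1974), 294--299.

\bibitem[CO23]{CO23} F.~Catrina, M.\,I.~Ostrovskii, Finite
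determination for embeddings into Banach spaces: new proof, low
distortion, arXiv:2307.15143.

\bibitem[OO19]{OO19} S.~Ostrovska, M.\,I.~Ostrovskii, Distortion in
the finite determination result for embeddings of locally finite
metric spaces into Banach spaces, {\it Glasgow Math. J.} {\bf 61}
(2019), 33--47; arXiv:1510.05974.

\bibitem[Ost12]{Ost12} M.\,I.~Ostrovskii, Embeddability of locally
finite metric spaces into Banach spaces is finitely determined,
{\it Proc. Amer. Math. Soc.} {\bf 140} (2012), 2721--2730;
arXiv:1103.0748.

\bibitem[Ram30]{Ram30} F.\,P.~Ramsey, On a problem of formal logic,
{\it Proc. London Math. Soc.} (2) {\bf 30} (1930), 264--286.

\end{thebibliography}

\end{document}
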